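\documentclass[12pt]{amsart}
\usepackage[paper=a4paper,left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A counting proof of Jung's theorem]{A counting proof of Jung's theorem on open maps between shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 \textit{Mathematics Subject Classification.} Primary 37B10.}
\keywords{sofic shift, open code, constant-to-one, closing}

\begin{abstract}
Jung proved that a code into an irreducible sofic shift which has two of the properties open, constant-to-one and closing has all three, and that its domain is then nonwandering and sofic. We give a short, self-contained proof. It rests on counting the words that a fiber shows in a fixed window, as the window moves to the left. Soficity of the range is needed only to conclude that the domain is sofic.
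\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

The link between the openness of a code and the size of its fibers goes back to Hedlund's work on endomorphisms of full shifts \cite{Hed}. For finite-to-one factor codes between irreducible shifts of finite type, Nasu \cite{Nas} showed that being open, being constant-to-one and being bi-closing are the same. This equivalence breaks down for sofic shifts, but Jung showed that the following survives \cite[Theorem 1.1]{Jung}. Our purpose is to give a simpler proof of it.

\begin{thm}[Jung]\label{thm:main}
Suppose that $X$ is a shift space, $Y$ is an irreducible sofic shift, and $\phi : X \to Y$ is a code with two of the following properties:
\begin{enumerate}
    \item $\phi$ is open;
    \item $\phi$ is constant-to-one;
    \item $\phi$ is right closing or left closing.
\end{enumerate}
Then $\phi$ has all three, and $X$ is nonwandering and sofic.
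\end{thm}

Jung's proof is the only complete one that we know of. It pulls $\phi$ back to the canonical cover of $Y$, extends the resulting code to a shift of finite type, and analyzes the irreducible components of that shift by means of entropy, magic words and degrees. It ends with an appeal to Nasu's theorems. None of these steps is needed here. We consider the number $c_n(y)$ of central words of length $2n+1$ in the fiber over $y$. This function is always upper semicontinuous, and it is continuous if $\phi$ is open. If $\phi$ is right closing and $n$ is large, its eventual value along the backward orbit of $y$ is $|\phi^{-1}(y)|$. Applied to one dense backward orbit, these facts settle both implications that have closingness as a hypothesis.

The argument works for every irreducible $Y$ (Theorem \ref{thm:general}), so it also covers \cite[Theorem 4.4]{Jung}, where $Y$ need not be sofic but $\phi$ is assumed bi-closing in (3). We do not claim priority for the removal of soficity. In particular, the abstract of Jangjooye Shaldehi's paper \cite{Sha} states that a closing open code into an irreducible shift space has a bi-closing word, in the sense of Blanchard \cite{Bla}, and that a closing code with such a word is constant-to-one. For other results on the structure of closing extensions, see \cite{AJ} and \cite[Proposition 16]{MMW}.

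Several of our ingredients have precedents. Counting the symbols seen by preimages is the classical way to compute the degree of a code \cite[\S 9.1]{LM}, and a count close to $c_n$ is used for bi-closing codes in \cite[Proposition 4.5]{Jung}. Fibers are compared with the fiber over a transitive point in \cite[Lemmas 2.5 and 2.7]{Jung}. Lemma \ref{lem:separated} below is a form of \cite[Proposition 2.9]{Jung}. Like Jung, we exhibit $X$ as a factor of a fiber product, although we see directly that this product is of finite type. What shortens the proof is that $c_n$ can be followed in one direction only, so that one-sided closingness is enough.

We now fix notation; see \cite{LM} for background. Shift spaces are nonempty and two-sided, over finite alphabets, with shift map $\sigma(x)_i = x_{i+1}$. We write $\B_n(X)$ for the words of length $n$ occurring in $X$, and $\B(X)$ for all such words. A \emph{code} is a continuous map commuting with $\sigma$, or equivalently a sliding block code. It is \emph{constant-to-one} if there is an integer $d \geq 1$ such that every point of $Y$ has exactly $d$ preimages. It is \emph{right closing} if two points which have the same image and agree on some half-line $(-\infty,i]$ must be equal. \emph{Left closing} is defined with $[i,\infty)$, and \emph{bi-closing} means both.

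A shift space is \emph{sofic} if it is the image of a shift of finite type under a code. We call $X$ \emph{nonwandering} if for each $u \in \B(X)$ some word $uvu$ lies in $\B(X)$. We call $Y$ \emph{irreducible} if for all $u,u' \in \B(Y)$ some word $uvu'$ lies in $\B(Y)$. In that case, list the words of $Y$, each infinitely often, and join them one after another toward the left. This yields a point $z \in Y$ in which every word occurs infinitely often to the left, so that
\[
    \{\sigma^{-k}z : k \geq K\} \text{ is dense in } Y \text{ for every } K.
\]
Such a point is called \emph{left transitive}.

\section{Properties of the counting functions}

In this section $\phi : X \to Y$ is a code between arbitrary shift spaces. For $n \geq 0$, let $\C_n$ be the finite partition of $X$ into cylinders according to the word $x_{[-n,n]}$. For $y \in Y$ put
\[
    c_n(y) = \bigl|\{x_{[-n,n]} : x \in \phi^{-1}(y)\}\bigr|
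           = \bigl|\{C \in \C_n : y \in \phi(C)\}\bigr|.
\]
Clearly $c_n(y) \leq c_{n+1}(y) \leq |\phi^{-1}(y)|$. If the fiber over $y$ is finite, then $c_n(y) = |\phi^{-1}(y)|$ exactly when its points have distinct words on $[-n,n]$, and this holds for all large $n$.

\begin{lem}\label{lem:semicontinuous}
The functions $c_n$ have the following properties.
\begin{enumerate}
    \item[(a)] The set $\{y : c_n(y) \geq d\}$ is closed for all $n$ and $d$.
    \item[(b)] If $\phi$ is open, then each $c_n$ is locally constant.
    \item[(c)] If $c_n$ is constant for every large $n$, then $\phi$ is open.
\end{enumerate}
\end{lem}
\begin{proof}
The finitely many sets $\phi(C)$, $C \in \C_n$, are compact. So each $y \in Y$ has a neighborhood $V$ that meets only those $\phi(C)$ which contain $y$. Then $c_n \leq c_n(y)$ on $V$, which proves (a). If $\phi$ is open, the sets $\phi(C)$ are both open and closed, which proves (b).

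If $c_n$ is constant, every point of $V$ must lie in all the sets $\phi(C)$ which contain $y$. As $y$ is arbitrary, $\phi(C)$ is open for each $C \in \C_n$. The cylinders in $\C_n$ with $n$ large form a base of $X$, so (c) follows.
\end{proof}

The next lemma says that, for a right closing code, a window of fixed length sees the whole fiber once it is far enough to the left.

\begin{lem}\label{lem:past}
If $\phi$ is right closing, there is an $N$ such that for each $n \geq N$ and each $y \in Y$,
\[
    c_n(\sigma^{-k}y) = |\phi^{-1}(y)| \quad \text{for all sufficiently large } k.
\]
\end{lem}
\begin{proof}
There is an $N$ such that two points with the same image which agree on $[-N,0]$ also agree at coordinate $1$. Otherwise, compactness would give two points with the same image which agree on $(-\infty,0]$ and differ at $1$. By shifting and induction, two points with the same image which agree on $[i,i+N]$ agree on $[i,\infty)$.

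Let $n \geq N$. If two points of $\phi^{-1}(y)$ differ at coordinate $j$, it follows that their words on $[-k-n,-k+n]$ differ for every $k \geq -j$. So any finitely many distinct points of $\phi^{-1}(y)$ have distinct words on this window for all large $k$. The number of words that the whole fiber shows on this window is $c_n(\sigma^{-k}y)$, which is at most $|\B_{2n+1}(X)|$. Hence the fiber is finite, and the equality follows.
\end{proof}

\begin{lem}\label{lem:separated}
If $\phi$ is open and constant-to-one, there is an $N$ such that two points with the same image which agree on an interval of $2N+1$ coordinates are equal. In particular, $\phi$ is bi-closing.
\end{lem}
\begin{proof}
Let $\phi$ be $d$-to-one. The sets $\{y : c_n(y) = d\}$ increase with $n$ and cover $Y$, and they are open by Lemma \ref{lem:semicontinuous}(b). By compactness, $c_N \equiv d$ for some $N$. This is the assertion for the interval $[-N,N]$, and shifting gives it for the other intervals.
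\end{proof}

\section{Extension by open constant-to-one codes}

Here we obtain the two conclusions about the domain. Neither of them depends on the other.

\begin{prop}\label{prop:nonwandering}
Let $\phi : X \to Y$ be an open code with finite fibers. If $Y$ is irreducible, then $X$ is nonwandering.
\end{prop}
\begin{proof}
Let $u \in \B(X)$, let $U$ be the set of points of $X$ in which $u$ starts at coordinate $0$, and let $z \in Y$ be left transitive. Since $\phi(U)$ is nonempty and open, $\sigma^{-k}z \in \phi(U)$ for infinitely many $k$. For each such $k$, some $x \in \phi^{-1}(z)$ satisfies $\sigma^{-k}x \in U$. The fiber is finite, so a single $x$ serves for infinitely many $k$. Thus $u$ occurs infinitely often in $x$, and two disjoint occurrences give a word $uvu \in \B(X)$.
\end{proof}

\begin{prop}\label{prop:sofic}
Let $\phi : X \to Y$ be an open constant-to-one code. If $Y$ is sofic, then so is $X$.
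\end{prop}
\begin{proof}
Replace $X$ by a higher block presentation, with blocks long enough to determine a symbol of the image and to apply Lemma \ref{lem:separated}. Write $\A$ for the new alphabet. Then $\phi$ is the restriction of a $1$-block code $\Phi$ defined on $\A^{\Z}$, and
\begin{equation}\label{eq:separated}
    \text{two points of $X$ with the same image which agree at one coordinate are equal.}
\end{equation}
The sets $\phi(\{x \in X : x_0x_1 = ab\})$, for $ab \in \B_2(X)$, are open and closed in $Y$. Choose $M \geq 1$ so that whether a point $y \in Y$ belongs to each of them depends only on $y_{[-M,M]}$. Let $W \subset \A^{\Z}$ be the shift of finite type whose points have all their words of length $2M+1$ in $\B(X)$. We claim that
\begin{equation}\label{eq:relative}
    X = \{w \in W : \Phi(w) \in Y\}.
\end{equation}

The inclusion $\subset$ is clear. Conversely, let $w \in W$ with $y = \Phi(w) \in Y$. For each $i \in \Z$, some point of $X$ agrees with $w$ on $[i-M,i+M]$, and its image agrees with $y$ there. By the choice of $M$, the point $y$ has a preimage $x^{(i)} \in X$ which agrees with $w$ at coordinates $i$ and $i+1$. Now $x^{(i)}$ and $x^{(i+1)}$ agree at $i+1$, so they are equal by \eqref{eq:separated}. Hence all the $x^{(i)}$ are the same point, and this point is $w$. This proves \eqref{eq:relative}.

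Finally, let $\pi$ be a code from a shift of finite type $S$ onto $Y$. The shift space
\[
    \{(w,s) \in W \times S : \Phi(w) = \pi(s)\}
\]
is of finite type, because $W$ and $S$ are, and the equation can be checked on windows of bounded length. By \eqref{eq:relative}, its image under the first projection is $X$. So $X$ is sofic.
\end{proof}

\section{Main Theorems}

We first prove the three implications, with no assumption of soficity.

\begin{thm}\label{thm:general}
Let $\phi : X \to Y$ be a code between shift spaces, with $Y$ irreducible. If $\phi$ has two of the properties \textup{(1)--(3)} in Theorem \ref{thm:main}, then it is open, constant-to-one and bi-closing.
\end{thm}
\begin{proof}
By Lemma \ref{lem:separated}, it is enough to show that a closing code is open if and only if it is constant-to-one. Reversing the order of the coordinates if necessary, we may assume that $\phi$ is right closing. Take $N$ from Lemma \ref{lem:past}, let $z \in Y$ be left transitive, and put $d = |\phi^{-1}(z)|$. That lemma, applied to $z$, shows that
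\begin{equation}\label{eq:dense}
    \text{for each } n \geq N, \quad c_n = d \text{ on a dense subset of } Y.
\end{equation}

Suppose $\phi$ is open. Then $c_N$ is locally constant by Lemma \ref{lem:semicontinuous}(b), so $c_N \equiv d$ by \eqref{eq:dense}. Lemma \ref{lem:past} now gives $|\phi^{-1}(y)| = d$ for every $y \in Y$, and $d \geq 1$ because $X$ is nonempty.

Suppose $\phi$ is constant-to-one, and let $n \geq N$. Every fiber has $d$ points, so $c_n \leq d$ everywhere. By \eqref{eq:dense} and Lemma \ref{lem:semicontinuous}(a), also $c_n \geq d$ everywhere. Thus $c_n \equiv d$, and $\phi$ is open by Lemma \ref{lem:semicontinuous}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:general}, $\phi$ has all three properties. Then $X$ is nonwandering by Proposition \ref{prop:nonwandering} and sofic by Proposition \ref{prop:sofic}.
\end{proof}

If $Y$ is of finite type, \eqref{eq:relative} shows that $X$ is of finite type as well. So we also recover Jung's result that a closing extension of an irreducible shift of finite type is of finite type, provided it is open or constant-to-one \cite[Corollary 4.3(1)]{Jung}.

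\section{Examples}

Jung's examples \cite[\S 5]{Jung} show that no one of the three properties implies another. The two below show that irreducibility, which entered the proof of Theorem \ref{thm:general} only through \eqref{eq:dense}, cannot be omitted from either half of that proof. In both, $Y \subset \{0,1\}^{\Z}$ is the shift of finite type in which $10$ is forbidden.

\begin{exam}
Let $X$ be the shift of finite type with allowed $2$-words $aa$, $ac$, $bb$, $bc$, $cc$. Let $\phi$ send $a$ and $b$ to $0$, and $c$ to $1$. A symbol of $x$ and the next symbol of $\phi(x)$ determine the next symbol of $x$, so $\phi$ is right closing. It maps cylinders onto cylinders, so it is open. But $0^\infty$ has two preimages and $1^\infty$ has only one.
\end{exam}

\begin{exam}
Add to the previous $X$ a fixed point $e^\infty$ on a new symbol, and send it to $1^\infty$. The code is still right closing, and it is now $2$-to-one. It is not open, since $e^\infty$ is isolated in the domain while $1^\infty$ is not isolated in $Y$.
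\end{exam}

\end{document}
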